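\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\sL{{\mathcal L}}
\def\sE{{\mathcal E}}
\def\sB{{\mathcal B}}
\def\sK{{\mathcal K}}
\def\sJ{{\mathcal J}}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\grad{\nabla}
\def\norm#1{\Vert #1\Vert}
\def\li#1{\Vert #1\Vert_{L^\infty}}
\def\cn#1#2{\Vert #1\Vert_{C^{#2}}}

\begin{document}

\title{Sharp Schauder estimates for non-local operators of variable order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study operators
$$\sL f(x)=b\cdot\grad f(x)+\int [f(x+h)-f(x)-1_{(|h|\le1)}\grad f(x)\cdot h]\,\nu(x,dh),$$
where $\nu$ has order at least $\al$ and at most $\gamma$, and is $C^\beta$
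in $x$ for some $\beta>0$. We show that the $C^{\al+\beta}$ Schauder estimate
holds, uniformly in the constant vector $b$, if $\gamma-\al<\min(\beta,\kappa)$.
Here $\kappa=1$ for general measures, $\kappa=3/2$ for densities with
pointwise bounds, and $\kappa=2$ for symmetric measures. For $d\ge2$ the
condition is necessary in all three cases.
\end{abstract}

\section{Introduction}\label{S:intro}

A pure jump process need not have a well defined order. Its small jumps may
be far more frequent at some points, in some directions, or on some scales
than at others. It is natural to expect that the least active part of the
jump mechanism determines how much the generator smooths, and that
additional jumps do no harm. When the additional jumps depend on the position
this is true only up to a point, and our purpose is to locate that point.

Bass \cite{Bass} considered jump kernels $A(x,h)|h|^{-d-\al}$, with $A$
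between two positive constants and H\"older continuous in $x$ of order
$\beta\in(0,1)$. For $\al+\beta$ not an integer he obtained the a priori estimate
\begin{equation}\label{mainest}
\cn{u}{\al+\beta}\le c\li{u}+c\cn{\sL u}{\beta}.
\end{equation}
In \cite[Section 7.7]{Bass} he asked what can be said when the kernel is only
known to lie between two different powers of $|h|$. We take up that question
for equations on all of $\R^d$.

Let $0<\al\le\gamma<2$ and $\beta>0$. We consider
\begin{equation}\label{defL}
\sL f(x)=b\cdot\grad f(x)+\int_{\R^d\setminus\{0\}}
[f(x+h)-f(x)-1_{(|h|\le1)}\grad f(x)\cdot h]\,\nu(x,dh),
\end{equation}
where each $\nu(x,\cdot)$ is a non-negative measure and $b$ is a constant
vector of arbitrary size. When $\gamma<1$ the gradient term inside the
integral is left out.

Let $F$ be a function on $\R^d$ with values in a Banach space, let
$\theta>0$, and let $j$ be the largest integer strictly less than $\theta$. Put
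$$[F]_\theta=\max_{|\mu|=j}\sup_{x\ne y}\frac{|D^\mu F(x)-D^\mu F(y)|}{|x-y|^{\theta-j}},
\qquad |F|_\theta=[F]_\theta+\max_{|\mu|\le j}\sup_x|D^\mu F(x)|.$$
For $S\subset\R^d$, we write $\nu_S$ for the map taking $x$ to the restriction
of $\nu(x,\cdot)$ to $S$; measures are given the total variation norm. Let
$S(R)=\{R/2<|h|\le R\}$.

\begin{assumption}\label{A1}
There are positive constants $\lambda$ and $M$ such that
\begin{enumerate}
\item for all $x\in\R^d$, all unit vectors $e$, and all $r\in(0,1]$,
$$\int_{|h|\le r}(e\cdot h)^2\,\nu(x,dh)\ge\lambda r^{2-\al};$$
\item $|\nu_{S(R)}|_\beta\le MR^{-\gamma}$ for $R\in(0,1]$, and
$|\nu_{\{|h|>1\}}|_\beta\le M$.
\end{enumerate}
\end{assumption}

The measures may be singular, or even purely atomic. Among the operators
satisfying Assumption \ref{A1} we single out three classes, and attach a
number $\kappa$ to each.
\begin{itemize}
\item[(G)] \emph{General measures}, $\kappa=1$. Nothing more is assumed.
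\item[(D)] \emph{Densities}, $\kappa=3/2$. Here $\nu(x,dh)=n(x,h)\,dh$, with
$|n(\cdot,h)|_\beta\le M|h|^{-d-\gamma}$ for $|h|\le1$.
\item[(S)] \emph{Symmetric measures}, $\kappa=2$. Here each $\nu(x,\cdot)$ is
invariant under $h\mapsto-h$.
\end{itemize}

We write $C^s$ for the H\"older--Zygmund space, which is the usual H\"older
space if $s$ is not an integer. Our main theorem is the following.

\begin{theorem}\label{main}
Suppose $\sL$ belongs to one of the three classes and
\begin{equation}\label{gap}
\gamma-\al<\min(\beta,\kappa).
\end{equation}
Then \eqref{mainest} holds for every $u\in C^{\al+\beta}$ with
$\sL u\in C^\beta$. The constant depends only on $d,\al,\beta,\gamma,\lambda$,
and $M$.
\end{theorem}

Since $\gamma<\al+\beta$, the integral defining $\sL u$ converges absolutely.
If $\al+\beta\le1$, the term $b\cdot\grad u$ is taken in the sense of distributions.

Condition \eqref{gap} cannot be weakened, even to allow equality. Say that
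\eqref{mainest} \emph{fails} in a class if there are operators $\sL_n$ in the
class, with common $\lambda$ and $M$, and functions $u_n\in C_b^\infty$, such that
$\cn{u_n}{\al+\beta}/(\li{u_n}+\cn{\sL_nu_n}{\beta})\to\infty$.

\begin{theorem}\label{sharp}
Let $d\ge2$. In each of the three classes, \eqref{mainest} fails whenever
$\gamma-\al\ge\min(\beta,\kappa)$. It fails for operators with $b=0$
\begin{itemize}
\item[(a)] in each class, if $\gamma-\al\ge\beta$;
\item[(b)] in class {\rm(G)}, if $\gamma-\al>1$;
\item[(c)] in class {\rm(D)}, if $3/2<\beta\le2-\al$ and $\gamma<\al+\beta$ is
close enough to $\al+\beta$.
\end{itemize}
\end{theorem}

The operators in Bass's question have densities and no drift. For these, when
$\beta\le3/2$, the estimate holds if and only if $\gamma<\al+\beta$. By (c),
this simple criterion does not extend beyond $\beta=3/2$. For symmetric
measures it is the right criterion for every $\beta$.

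The theorem of \cite{Bass} is contained in the case $\gamma=\al$, and that case
has been developed in many directions. Dong and Kim \cite{DK} and Mikulevicius
and Pragarauskas \cite{MP} studied rough kernels. Bae and Kassmann \cite{BaeK}
replaced $|h|^{-\al}$ by a more general function, the same in the upper and the
lower bound. Fern\'andez-Real and Ros-Oton \cite{FR} proved interior estimates
for symmetric singular kernels under the non-degeneracy condition that we use.
When $\gamma=\al$, Theorem \ref{main} gives the global estimate for such kernels
without symmetry and for all $\beta>0$. In particular no cancellation is
needed at $\al=1$; compare the comments on \cite{Bass} that follow
\cite[Theorem 1.2]{BaeK}.

The closest earlier work with two different orders concerns a $C^\beta$ drift
added to an operator of order $\al<1$, where the condition is $1-\al<\beta$.
This goes back to Silvestre \cite{Sil}; see also \cite{CMP}, \cite{LingZ}, and
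\cite{HWW}. Li and Zhao \cite{LiZ} recently covered all non-degenerate stable
operators. K\"uhn treated a large class of translation invariant operators in
\cite{K1}. In \cite{K2} she obtained Schauder estimates, with an arbitrarily
small loss, for operators such as $(-\Delta)^{\al(x)/2}$. Harnack inequalities
and estimates of lower order for operators of variable order are in \cite{BK1},
\cite{BK2}, and \cite{LW}; see also \cite{DP} for nonlinear double phase
equations. We know of no earlier proof of \eqref{mainest} for general
$x$-dependent kernels with $\gamma>\al$.

As in \cite{WZ}, \cite{LingZ}, and \cite{LiZ}, we apply a maximum principle to
the part of $u$ with frequencies of size $1/r$, and we treat the dependence on
$x$ as a commutator. The quantity we maximize, however, is a local mean square.
This is in the spirit of Bernstein's method (see \cite{CDV} for non-local
operators), and it produces an energy to which every jump contributes. When
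$\gamma-\al\ge1$, the first order term of the commutator is too large for the
lower bound on $\nu$ to control. We absorb it into the full energy, using the fact
that a non-negative function has a small gradient wherever it is small. That
device is due to Glaeser \cite{Gl}, and was used by Oleinik for degenerate
differential operators; see \cite{OR}.

The three values of $\kappa$ have a simple explanation. A jump by a whole
number of wavelengths does not damp a wave, but its gradient term in
\eqref{defL} still acts as a drift. If this drift varies with $x$, it raises the
frequency of the wave. For symmetric measures these drifts cancel, while a
bound on the density limits the mass that such jumps can carry.

Section \ref{S:holder} introduces the local norms, and Section \ref{S:energy}
the energy. In Section \ref{S:freeze} we prove a general criterion for
\eqref{mainest}. Theorems \ref{main} and \ref{sharp} are proved in Sections
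\ref{S:main} and \ref{S:sharp}. Section \ref{S:further} deals with operators
having no upper bound, with lower order terms, and with existence, and lists
what is left open.

Constants denoted by $c$ may change from line to line. In Sections
\ref{S:holder}--\ref{S:main} they never depend on $r$, $x$, $b$, or the
functions being estimated. Throughout, $s=\al+\beta$ unless stated otherwise,
and $m$ is the largest integer strictly less than $\beta$.

\section{H\"older spaces and local norms}\label{S:holder}

As in \cite{Bass}, write
$$E_hf(x)=f(x+h)-f(x),\qquad F_hf(x)=E_hf(x)-\grad f(x)\cdot h.$$
In this section $s>0$ is arbitrary. We set
$\cn{f}{s}=\li{f}+\sup_h|h|^{-s}\li{E_h^jf}$, where $j>s$ is an integer;
different choices of $j$ give equivalent norms. Let
$N_j(f)=\max_{|\mu|\le j}\li{D^\mu f}$. For integers $0\le i<s\le j$ the
definition gives
\begin{equation}\label{convex}
\cn{f}{s}\le cN_i(f)^{(j-s)/(j-i)}N_j(f)^{(s-i)/(j-i)}.
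\end{equation}

Let $r\in(0,1]$ and $\psi_r(x)=r^{-d}\psi(x/r)$. Let $\sB_r$ be the set of
bounded continuous functions, possibly vector valued, whose Fourier transforms
are supported in $\{1/4\le r|\xi|\le4\}$. We use the following standard facts;
see \cite[Chapter 2]{BCD} and \cite[Chapter 2]{Tr}. If $\widehat\psi$ is smooth
and supported in $\{1/4\le|\xi|\le4\}$, and $g\in\sB_r$, then
\begin{equation}\label{LP1}
\li{\psi_r*f}\le cr^s\cn{f}{s},\qquad
r^s\cn{g}{s}+r\li{\grad g}\le c\li{g}.
\end{equation}
If moreover $\widehat\psi=1$ on $\{1/2\le|\xi|\le2\}$, then for all $r_0\in(0,1]$
\begin{equation}\label{LP2}
\cn{f}{s}\le c\sup_{r\le r_0}r^{-s}\li{\psi_r*f}+cr_0^{-s}\li{f}.
\end{equation}
If $0<t<s$, the mollifications of $f\in C^s$ converge to $f$ in $C^t$, and for
each $\delta>0$
\begin{equation}\label{interp}
\cn{f}{t}\le\delta\cn{f}{s}+c(\delta)\li{f}.
\end{equation}

Let $\omega$ be the probability density proportional to $(1+|y|)^{-N}$, where
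$N=d+2\beta+1$. Define
$$\norm{g}_{x,r}^2=\int|g(x+ry)|^2\omega(y)\,dy.$$
We usually drop the subscripts, and write $\langle\cdot,\cdot\rangle$ for the
inner product. Since $\omega(y-z)\le(1+|z|)^N\omega(y)$, we have
\begin{equation}\label{transl}
\norm{g(\cdot+rz)}\le(1+|z|)^{N/2}\norm{g},\qquad
\norm{\psi_r*g}\le c\norm{g}
\end{equation}
for any fixed rapidly decreasing $\psi$.

\begin{lemma}\label{Lband}
There exists $\varrho\in(0,1)$ such that the following hold for $g\in\sB_r$.

(a) $|g(x)|\le c\norm{g}_{x,r}$, and
$c^{-1}\norm{g}\le r\norm{\grad g}\le c\norm{g}$.

(b) If $|h|\le\varrho r$, then $\norm{h\cdot\grad g}\le2\norm{E_hg}$ and
$r\norm{F_hg}\le c|h|\,\norm{E_hg}$.
\end{lemma}

\begin{proof}
(a) Take $\widehat\psi\in C_c^\infty(\R^d\setminus\{0\})$ equal to 1 near
$\{1/4\le|\xi|\le4\}$, and let $\psi^j$ have Fourier transform
$-i\xi_j|\xi|^{-2}\widehat\psi$. Then
$$g=\psi_r*g,\qquad rD_jg=(D_j\psi)_r*g,\qquad g=\sum_j\psi^j_r*(rD_jg).$$
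Apply the Cauchy--Schwarz inequality to the first identity and \eqref{transl}
to the other two.

(b) The function $g_1=h\cdot\grad g$ lies in $\sB_r$, and
$F_hg=\int_0^1E_{th}g_1\,dt$. For $|h|\le r$, \eqref{transl} and (a) give
$$\norm{F_hg}\le c|h|\,\norm{\grad g_1}\le c_1r^{-1}|h|\,\norm{g_1}.$$
Choose $\varrho$ with $c_1\varrho\le1/2$, and use $E_hg=g_1+F_hg$.
\end{proof}

The next lemma says that a function in $\sB_r$ has few approximate periods.
It is the source of the number $3/2$.

\begin{lemma}\label{Lperiod}
If $g\in\sB_r$, $\norm{g}=1$, $R\ge\varrho r$, and $\ell>0$, then the set
$\{|h|\le R:\norm{E_hg}\le\ell\}$ has Lebesgue measure at most $c\ell R^d$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is small. By Lemma \ref{Lband}(a) there is an index
$j$ with $r\norm{D_jg}\ge c_1$. Suppose that $h$ and $h+te_j$ both lie in the
set, with $|t|\le\varrho r$, and put $G=g(\cdot+h)$. Since $G-g\in\sB_r$,
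$$r\norm{D_jG}\ge c_1-c\ell\ge c_1/2.$$
Lemma \ref{Lband}(b) applied to $G$ now gives
$$\frac{c_1|t|}{2r}\le2\norm{E_{te_j}G}=2\norm{E_{h+te_j}g-E_hg}\le4\ell.$$
So the set meets each segment of length $\varrho r$ parallel to $e_j$ in a set
of diameter at most $c\ell r$. The result follows by Fubini's theorem.
\end{proof}

\section{Energy and the maximum principle}\label{S:energy}

In this section and the next we allow $\al\in(0,2]$ and work with any operator
of the form $\sL f(x)=L_xf(x)$, where
\begin{align}
L_xf(y)={}&\sum_{i,j}a_{ij}(x)D_{ij}f(y)+b(x)\cdot\grad f(y)\label{levy}\\
&+\int[E_hf(y)-1_{(|h|\le1)}\grad f(y)\cdot h]\,\nu(x,dh)\nonumber
\end{align}
and $a(x)$ is symmetric and non-negative definite. We suppose that $a$, $b$, and
$\int(1\wedge|h|^2)\,\nu(\cdot,dh)$ are bounded, but their bounds will not
enter the estimates. We also suppose that
\begin{equation}\label{nondeg}
e\cdot a(x)e+\int_{|h|\le r}(e\cdot h)^2\,\nu(x,dh)\ge\lambda r^{2-\al},
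\qquad |e|=1,\ 0<r\le1.
\end{equation}
The operators of Section \ref{S:intro} are of this kind. Using the norm
$\norm{\cdot}_{x,r}$, define
$$\sE_x(g)=2\sum_{i,j}a_{ij}(x)\langle D_ig,D_jg\rangle
+\int\norm{E_hg}^2\,\nu(x,dh).$$
This is finite for $g\in\sB_r$.

\begin{lemma}\label{Lcoer}
If $g\in\sB_r$, then $\sE_x(g)\ge cr^{-\al}\norm{g}^2$.
\end{lemma}

\begin{proof}
Discard the jumps with $|h|>\varrho r$, and use
$\norm{E_hg}\ge\frac12\norm{h\cdot\grad g}$ for the others. Applying
\eqref{nondeg} to the gradient of each component of $g$ at each point, we get
$\sE_x(g)\ge\frac14\lambda(\varrho r)^{2-\al}\norm{\grad g}^2$. Now use Lemma
\ref{Lband}(a).
\end{proof}

\begin{lemma}\label{Lmax}
If $G\in C_b^2$ is real valued and $\delta>0$, there is a point $x$ with
$G(x)\ge\sup G-\delta$ and $\sL G(x)\le\delta$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty$ with $0\le\chi\le1=\chi(0)$. Given $\delta'>0$, choose
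$x_0$ with $G(x_0)>\sup G-\delta'$. Then $G+\delta'\chi(\cdot-x_0)$ attains its
global maximum at some $x$. There $G(x)\ge\sup G-\delta'$ and
$\sL G(x)\le\delta'\sup_z\li{L_z\chi}$. Take $\delta'$ small.
\end{proof}

\begin{corollary}\label{Cmax}
There is a constant $P$, depending only on $d$ and $\beta$, with the following
property. For each non-zero $g\in\sB_r$ with real components and each
$\delta>0$, there is a point $x$ at which
$$\li{g}\le P\norm{g}_{x,r},\qquad \sE_x(g)\le\delta-2\langle g,L_xg\rangle.$$
\end{corollary}

\begin{proof}
Let $G(z)=\norm{g}_{z,r}^2$. We have
$$L_x(|g|^2)=2g\cdot L_xg+2\sum_{i,j}a_{ij}(x)D_ig\cdot D_jg+\int|E_hg|^2\,\nu(x,dh).$$
Since $L_x$ commutes with translations,
$\sL G(x)=2\langle g,L_xg\rangle+\sE_x(g)$. By Lemma \ref{Lmax} we can find $x$
with $\sL G(x)\le\delta$ and $G(x)\ge\frac12\sup G$. Finally,
$\li{g}^2\le c\sup G$ by Lemma \ref{Lband}(a).
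\end{proof}

\section{Freezing the coefficients}\label{S:freeze}

Fix $\eps\in(0,\al)$. For $g\in C_b^\infty$ let $\Phi_g(x)=L_xg(0)$. We say
that $(H_\theta)$ holds if
$$[\Phi_g]_\theta\le M\cn{g}{\al+\theta-\eps},\qquad g\in C_b^\infty.$$
Let $L_x^{(\mu)}g(y)$ be the derivative $D^\mu$ of $x\mapsto L_xg(y)$. For fixed
$x$, the operator $L_x^{(\mu)}$ commutes with translations.

\begin{theorem}\label{Tgen}
Let $\sL$ be as in Section \ref{S:energy}, and suppose $(H_\beta)$ holds. If
$\beta>1$, suppose in addition that
\begin{itemize}
\item[(i)] $(H_j)$ holds for $2\le j\le m$, and
$[\Phi_g]_1\le M\cn{g}{s-\eps}$ for $g\in C_b^\infty$;
\item[(ii)] if $|\mu|=1$, $\vartheta\in(0,1]$, and $g\in\sB_r$ has
$\norm{g}_{x,r}=1$ and $\li{g}\le P$, then
\begin{equation}\label{first}
r\norm{L_x^{(\mu)}g}_{x,r}\le\vartheta\sE_x(g)+M\vartheta^{-1}r^{\eps-\al}.
\end{equation}
\end{itemize}
Then \eqref{mainest} holds for all $u\in C^s$ with $\sL u\in C^\beta$, with a
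constant depending only on $d,\al,\beta,\eps,\lambda$, and $M$.
\end{theorem}

Here $\sL u$ means the limit of $\sL u_n$ as tempered distributions, where the
$u_n$ are mollifications of $u$. The limit exists because $L_0u_n$ converges in
that sense, and because the hypotheses give
$|(L_z-L_0)g(z)|\le M(1+|z|)\cn{g}{s-\eps}$.

\begin{proof}
\emph{Step 1.} Let $f=\sL u$ and $\eta=\eps/3$, and fix an integer $K$ with
$K\eta\ge\beta+\eps$. Choose real even functions $\phi^0,\dots,\phi^{K+1}$ whose
Fourier transforms are smooth and have compact support in $\{1/4<|\xi|<4\}$.
We do this so that $\widehat{\phi^0}=1$ on $\{1/2\le|\xi|\le2\}$ and
$\widehat{\phi^{k+1}}=1$ on the support of $\widehat{\phi^k}$. For $r\in(0,1]$ put
$$w_k=\phi_r^k*u,\qquad \tau=r^\eta,\qquad
W=(w_0,\tau w_1,\dots,\tau^Kw_K)\in\sB_r.$$
The reason for using a vector is that the commutator for $w_k$ involves $w_{k+1}$.

We claim that for $0\le k\le K$ and all $x,y$,
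\begin{equation}\label{comm}
\Big|\phi_r^k*f(y)-L_xw_k(y)-\sum_{1\le|\mu|\le m}T_{k\mu}(y)\Big|
\le c(r+|y-x|)^\beta\cn{u}{s-\eps},
\end{equation}
where
$$T_{k\mu}(y)=\frac1{\mu!}\int\phi_r^k(y-z)(z-x)^\mu L_x^{(\mu)}w_{k+1}(z)\,dz.$$
By mollification it is enough to consider $u\in C_b^\infty$. Taylor's theorem and
$(H_\beta)$, applied to $u(z+\cdot)$, give
$$\Big|f(z)-\sum_{|\mu|\le m}\frac{(z-x)^\mu}{\mu!}L_x^{(\mu)}u(z)\Big|
\le c|z-x|^\beta\cn{u}{s-\eps}.$$
Multiply by $\phi_r^k(y-z)$ and integrate in $z$. The function
$z\mapsto\phi_r^k(y-z)(z-x)^\mu$ is unchanged by convolution with
$\phi_r^{k+1}$, and $L_x^{(\mu)}$ commutes with this convolution. So we may
replace $u$ by $w_{k+1}$ in the terms with $\mu\ne0$, and \eqref{comm} follows.

\emph{Step 2.} Since $|z-x|\le r(1+|y-x|/r)(1+|y-z|/r)$, we have
$$|T_{k\mu}(x+ry)|\le r^{|\mu|}(1+|y|)^\beta
\big(\psi_r*|L_x^{(\mu)}w_{k+1}|\big)(x+ry),$$
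where $\psi(z)=(1+|z|)^\beta|\phi^k(z)|$. By the Cauchy--Schwarz inequality,
the choice of $N$, and \eqref{transl},
\begin{equation}\label{Tbound}
\tau^k\int|T_{k\mu}(x+ry)|\,\omega(y)\,dy
\le c\tau^kr^{|\mu|}\norm{L_x^{(\mu)}w_{k+1}}.
\end{equation}
If $|\mu|=j\ge2$, then by $(H_j)$ and \eqref{LP1} the right hand side is at most
$$cr^jr^{-(\al+j-\eps)}r^s\cn{u}{s}=cr^{\beta+\eps}\cn{u}{s}.$$
If $|\mu|=1$ and $k=K$, then by (i) it is at most
$c\tau^K\cn{u}{s}\le cr^{\beta+\eps}\cn{u}{s}$. If $|\mu|=1$ and $k<K$, it is at
most $c\tau^{-1}r\norm{L_x^{(\mu)}W}$. Put
$$B=\cn{f}{\beta}+\cn{u}{s-\eps}+r^\eta\cn{u}{s}.$$
Combining these bounds with \eqref{comm} and \eqref{LP1}, we obtain
\begin{equation}\label{pair}
|\langle W,L_xW\rangle|\le c\li{W}
\Big(r^\beta B+\tau^{-1}r\max_{|\mu|=1}\norm{L_x^{(\mu)}W}\Big).
\end{equation}
The last term is absent if $\beta\le1$.

\emph{Step 3.} Suppose $W\ne0$ and let $\delta>0$. Take $x$ from Corollary
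\ref{Cmax} and put $Q=\norm{W}_{x,r}$, so that $Q\le\li{W}\le PQ$. By
\eqref{pair}, for some $c_1\ge1$,
$$\sE_x(W)\le\delta+c_1Qr^\beta B+c_1Q\tau^{-1}r\max_{|\mu|=1}\norm{L_x^{(\mu)}W}.$$
Apply \eqref{first} to $W/Q$ with $\vartheta=\tau/(2c_1)$. It shows that the
last term is at most
$$\tfrac12\sE_x(W)+c\tau^{-2}r^{\eps-\al}Q^2=\tfrac12\sE_x(W)+cr^{\eta-\al}Q^2.$$
Since $Q\le cr^s\cn{u}{s}$, we have $r^{\eta-\al}Q\le cr^\beta B$. Therefore, by
Lemma \ref{Lcoer},
$$r^{-\al}\li{W}^2\le c\sE_x(W)\le c\delta+c\li{W}r^\beta B.$$
Letting $\delta\to0$ gives $\li{w_0}\le\li{W}\le cr^sB$, and this is also true
if $W=0$. By \eqref{LP2},
$$\cn{u}{s}\le c\big(\cn{f}{\beta}+\cn{u}{s-\eps}+r_0^\eta\cn{u}{s}
+r_0^{-s}\li{u}\big).$$
Take $r_0$ small and use \eqref{interp} to absorb the two middle terms.
\end{proof}

Note that $(H_1)$ implies both (ii) and the second half of (i), after $M$ is
multiplied by a constant. Indeed, for $g$ as in (ii), \eqref{LP1} gives
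\begin{equation}\label{H1}
r\li{L_x^{(\mu)}g}\le cr\cn{g}{\al+1-\eps}\le cr^{\eps-\al}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{S:main}

We return to the operators \eqref{defL}. The main task is to prove \eqref{first}
when $(H_1)$ is not available.

\begin{proposition}\label{Pfirst}
Let $\sL$ be in class {\rm(S)} or {\rm(D)}, and let
$1<\theta<\min(\beta,\kappa,\gamma)$. For $\mu$, $\vartheta$, and $g$ as in
Theorem \ref{Tgen}(ii),
$$r\norm{L_x^{(\mu)}g}\le\vartheta\sE_x(g)+c\vartheta^{-1}r^{\theta-\gamma}.$$
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $D^\mu=D_i$. Write $\nu=\nu(x,\cdot)$, let $\nu'$ be its
derivative in $x_i$, and put $X(h)=\norm{E_hg}$. By \eqref{LP1},
$X(h)\le c(1\wedge|h|/r)$. We have
$$L_x^{(\mu)}g=\int_{|h|\le\varrho r}F_hg\,\nu'(dh)
+\int_{|h|>\varrho r}E_hg\,\nu'(dh)
-\grad g\cdot\int_{\varrho r<|h|\le1}h\,\nu'(dh).$$
By Lemma \ref{Lband} and Assumption \ref{A1}(2),
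\begin{equation}\label{IJ}
r\norm{L_x^{(\mu)}g}\le c(I+J+r),
\end{equation}
where
$$I=\int_{|h|\le1}(|h|\wedge r)X(h)\,|\nu'|(dh),\qquad
J=\Big|\int_{\varrho r<|h|\le1}h\,\nu'(dh)\Big|.$$
We will bound each of $I$ and $J$ by
$\vartheta\sE_x(g)+c\vartheta^{-1}r^{\theta-\gamma}$. Since
$r\le r^{\theta-\gamma}$, the proposition then follows on replacing $\vartheta$
by a small multiple of $\vartheta$.

\emph{Step 2.} Let $S\subset S(R)$ be a Borel set and let $t>0$. The measures
$\nu(x\pm te_i,\cdot)$ are non-negative and $1<\theta<\min(\beta,2)$, so Taylor's
theorem gives
$$0\le\nu(S)\pm t\nu'(S)+ct^\theta R^{-\gamma}.$$
Applying this to the two parts of a Hahn decomposition of $S$, we get
\begin{equation}\label{glaeser}
|\nu'|(S)\le t^{-1}\nu(S)+ct^{\theta-1}R^{-\gamma}.
\end{equation}
Let $R\le1$ and $\ell$ be integer powers of 2, let $\rho=R\wedge r$, and take
$$S=\{h\in S(R):\ell/2<X(h)\le\ell\},\qquad t=\frac{4\rho}{\vartheta\ell}.$$
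The contribution of $S$ to $I$ is at most
$$\rho\ell\,|\nu'|(S)\le\vartheta\int_SX^2\,d\nu
+c\vartheta^{-1}\rho^\theta\ell^{2-\theta}R^{-\gamma}.$$
The set $S$ is empty unless $\ell\le c\rho/r$. We sum over these $\ell$, using
$\theta<2$, and then over $R$, using $0<\gamma<2$. The result is
$$I\le\vartheta\sE_x(g)+c\vartheta^{-1}r^{\theta-2}\sum_R(R\wedge r)^2R^{-\gamma}
\le\vartheta\sE_x(g)+c\vartheta^{-1}r^{\theta-\gamma}.$$

\emph{Step 3.} In class (S) the measure $\nu'$ is symmetric, so $J=0$. In class
(D), $\nu'$ has density $n'(h)=D_in(x,h)$ on the unit ball. The argument for
\eqref{glaeser} can now be carried out for each $h$ separately:
$$|n'(h)|\le t^{-1}n(x,h)+ct^{\theta-1}|h|^{-d-\gamma},\qquad t>0.$$
By Lemma \ref{Lperiod}, $X>0$ almost everywhere. Taking
$t=|h|/(\vartheta X(h)^2)$, we get
$$J\le\vartheta\sE_x(g)+c\vartheta^{-1}\int_{\varrho r<|h|\le1}
|h|^{\theta-\gamma-d}X(h)^{-2(\theta-1)}\,dh.$$
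Since $\theta<3/2$, we have $2(\theta-1)<1$. Hence Lemma \ref{Lperiod} gives
$\int_{|h|\le R}X^{-2(\theta-1)}\,dh\le cR^d$ for $R\ge\varrho r$. Summing over
dyadic shells and using $\theta<\gamma$, we find that the last integral is at
most $cr^{\theta-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma'$ be slightly larger than $\gamma$. The integrand in \eqref{defL} is
bounded by $c(|h|^{\gamma'}\wedge1)\cn{f}{\gamma'}$. In particular the
definition of $\sL u$ in Section \ref{S:freeze} agrees with \eqref{defL}.
Summing Assumption \ref{A1}(2) over dyadic shells gives
\begin{equation}\label{Phi}
[\Phi_g]_\theta\le c\cn{g}{\gamma'},\qquad\theta\in\{1,\dots,m\}\cup\{\beta\}.
\end{equation}
The drift does not contribute, since it is constant.

We have $\gamma<\al+\min(\beta,2)$. So if $\eps$ and $\gamma'-\gamma$ are small,
\eqref{Phi} gives $(H_\beta)$ and hypothesis (i) of Theorem \ref{Tgen}. It
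remains to check (ii) when $\beta>1$. If $\gamma<\al+1$, then \eqref{Phi} also
gives $(H_1)$, and we use \eqref{H1}. If $\gamma\ge\al+1$, then by \eqref{gap} we
are in class (S) or (D). Choose $\theta$ with
$\gamma-\al<\theta<\min(\beta,\kappa,\gamma)$. Proposition \ref{Pfirst} then gives
\eqref{first}, provided $\eps\le\al+\theta-\gamma$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{S:sharp}

We may use complex valued functions, since \eqref{mainest} applies to their real
and imaginary parts. Each operator below is symmetric or has $\gamma>1$, so an
example for one value of $\gamma$ serves for all larger values.

Let $\zeta$ be smooth and non-decreasing, equal to 0 on $(-\infty,0]$ and to 1 on
$[1,\infty)$. Let $q\in C_c^\infty(\R)$ satisfy $|q|\le1$ and $q(y)=y$ for
$|y|\le1/2$. We write $|D|^\al=(-\Delta)^{\al/2}$. The jump kernel of
$-|D|^\al$ is $c_\al|h|^{-d-\al}$, and on functions of one coordinate this
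operator acts as its one-dimensional counterpart.

\begin{proposition}\label{Pex1}
If $d\ge1$ and $\gamma=\al+\beta<2$, then \eqref{mainest} fails for operators with
$b=0$ that lie in all three classes.
\end{proposition}

\begin{proof}
Choose $\sigma$ with $\max(\al,\gamma-1)<\sigma<\gamma$ and $\sigma-\al\ne1$. For
small $\delta>0$ and real $p$ let
$$G_p(y)=\int_0^\infty\cos(y\xi)\,e^{-\delta\xi}\zeta(\xi-1)\,\xi^{-1-p}\,d\xi.$$
Constants will not depend on $\delta$. Use a smooth dyadic partition of unity
in $\xi$ and integrate by parts. For any $n$, the piece with $\xi$ near $2^j$
contributes at most $c2^{j(k-p)}(1+2^j(\delta+|y|))^{-n}$ to the $k$th
derivative. Hence
\begin{equation}\label{Gest}
|G_p^{(k)}(y)|\le c(\delta+|y|)^{p-k},\qquad k\ge0,\ k>p.
\end{equation}
The function $H=G_{\sigma-\al}(0)-G_{\sigma-\al}$ is non-negative and
$H(0)=H'(0)=0$. By integrating \eqref{Gest},
$|H^{(k)}(y)|\le c(\delta+|y|)^{\sigma-\al-k}$ for every $k\ge0$.

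Now take $p=\sigma-\gamma\in(-1,0)$. Removing the factor $\zeta(\xi-1)$ changes
$G_p$ by a bounded amount, and turns it into
$\Gamma(-p)\,{\rm Re}\,(\delta-iy)^p\ge c(\delta+|y|)^p$. So there is $y_0>0$
such that
$$G_{\sigma-\gamma}(y)\ge c(\delta+|y|)^{\sigma-\gamma},\qquad\delta,|y|\le y_0.$$
Let $\chi\ge0$ be smooth, supported in $(-y_0,y_0)$, and equal to 1 near 0. Put
$A=\chi H/G_{\sigma-\gamma}$. Then $A\ge0$ and
$|A^{(k)}(y)|\le c(\delta+|y|)^{\beta-k}$ for $k=0,1,2$, so $|A|_\beta\le c$.

The operators $\sL=-|D|^\al-A(x_1)|D|^\gamma$ therefore lie in all three classes,
with $\lambda$ and $M$ independent of $\delta$. For $u(x)=-G_\sigma(x_1)$,
$$\sL u=G_{\sigma-\al}+AG_{\sigma-\gamma}
=\chi G_{\sigma-\al}(0)+(1-\chi)G_{\sigma-\al}.$$
Since $\sigma>\al$, this and \eqref{Gest} show that $\li{u}+N_2(\sL u)\le c$. But
$$u(\delta e_1)+u(-\delta e_1)-2u(0)
=2\int_0^\infty(1-\cos\delta\xi)e^{-\delta\xi}\zeta(\xi-1)\xi^{-1-\sigma}\,d\xi
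\ge c\delta^\sigma.$$
So $\cn{u}{s}\ge c\delta^{\sigma-s}\to\infty$ as $\delta\to0$.
\end{proof}

A single construction gives both $\kappa=1$ and $\kappa=3/2$. We compress a wave,
and keep the length of the jumps close to the wavelength as it shrinks.

\begin{proposition}\label{Pex2}
Let $d\ge2$, $\al<1$, and $\beta>1$. Then \eqref{mainest} fails in class {\rm(G)}
with $\gamma=\al+1$. If $\al<1/2$, it fails in class {\rm(D)} with $\gamma=\al+3/2$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We begin with a time variable $t$ and one space variable $y$.
Let $\Lambda$ be large; constants will not depend on it. Define $\xi=\xi(t)$ by
$$\xi'=2\zeta(\xi-\Lambda)\,\zeta(2-\xi/\Lambda^2)\,\xi^{1+\al},\qquad
\xi(0)=\Lambda+1.$$
Then $\Lambda<\xi<2\Lambda^2$ for all $t\in\R$. Let $t_*$ be the time at which
$\xi=\Lambda^2$. On $[0,t_*]$ we have $\xi'=2\xi^{1+\al}$.

Let $\varphi$ be a smooth even probability density supported in the unit ball of
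$\R^d$, and put
\begin{align*}
\varphi^\xi(h)&=\xi^{d+1/2}\varphi\big(\xi^{1/2}(\xi h_1-2\pi),\xi h_2,\dots,\xi h_d\big),\\
k(t,y,h)&=\frac{\xi'}{4\pi}\big[(1-q(y))\varphi^\xi(h)+(1+q(y))\varphi^\xi(-h)\big].
\end{align*}
The function $\varphi^\xi$ is a probability density supported in
$\{5\le\xi|h|\le8\}$. Hence $k\ge0$, and for each $j\ge0$
\begin{equation}\label{kbound}
|\partial_y^jk|\le c|h|^{-d-\al-3/2},\qquad
\int_{S(R)}|\partial_y^jk|\,dh\le cR^{-\al-1}.
\end{equation}
Let $\sK_tg(y)=\int F_{h_1}g(y)\,k(t,y,h)\,dh$.

Take $\chi\in C_c^\infty(-1/2,1/2)$ with $0\le\chi\le1$ and $\chi=1$ near 0, and
let $g=\chi(y)e^{i\xi y}$. In what follows, a bound $O(\cdot)$ also applies to
each $y$-derivative of the term concerned. Under $\varphi^\xi$ the variable
$z=\xi h_1-2\pi$ has a symmetric law, and $|z|\le\xi^{-1/2}$. We have
\begin{align*}
e^{-i\xi y}F_{\pm h_1}g
&=\chi\,[e^{\pm iz}-1\mp i(2\pi+z)]+e^{\pm iz}F_{\pm h_1}\chi
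\pm h_1\chi'\,(e^{\pm iz}-1)\\
&=\chi\,[e^{\pm iz}-1\mp i(2\pi+z)]+O(\xi^{-3/2}).
\end{align*}
Let $\iota=\int(1-\cos z)\varphi^\xi(h)\,dh$, so that $0\le\iota\le1/(2\xi)$.
Integrating, and using $q(y)=y$ on the support of $\chi$, we get
$$e^{-i\xi y}\sK_tg=\chi\,\Big[i\xi'y-\frac{\xi'\iota}{2\pi}\Big]+O(\xi^{\al-1/2}).$$
Also $e^{-i\xi y}|D|^\al g=\xi^\al\chi+O(\xi^{\al-1})$. This follows by taking
Fourier transforms, because $\big||\xi+\eta|^\al-\xi^\al\big|\le\xi^{\al-1}|\eta|$.
Since $\partial_tg=i\xi'yg$, we conclude that
\begin{equation}\label{wave}
(\sK_t-|D|^\al-\partial_t)g=e^{i\xi y}\big[-\Theta\chi+O(\xi^{\al-1/2})\big],
\end{equation}
where $\Theta=\xi^\al+\xi'\iota/(2\pi)\le2\xi^\al$.

\emph{Step 2.} Define $A(t)$ by $A'=-\zeta(\xi-\Lambda-1)\Theta A$ and $A(0)=1$.
Then $A$ is non-increasing and equals 1 for $t\le0$. On $[0,t_*]$ we have
$\Theta\le\xi'/\xi$, so $A\xi$ is non-decreasing on $(-\infty,t_*]$. With
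$A_*=A(t_*)$, it follows that
\begin{equation}\label{amp}
A_*\Lambda^2\ge1,\qquad A\xi\le2A_*\Lambda^2\quad\mbox{for all }t.
\end{equation}
Let $U=Ag$ and $Y=(\sK_t-|D|^\al-\partial_t)U$. By \eqref{wave},
$$Y=Ae^{i\xi y}\big[-(1-\zeta(\xi-\Lambda-1))\Theta\chi+O(\xi^{\al-1/2})\big].$$
The first term in the brackets vanishes unless $\xi\le\Lambda+2$, and
$\xi^{\al-1/2}\le\xi^{\al/2}\le c\Lambda^\al$. So the expression in brackets is
$O(\Lambda^\al)$, and by \eqref{amp}
\begin{equation}\label{Ybound}
|Y|+|\partial_y^jY|\le cA_*\Lambda^{\al+2j},\qquad j\ge1.
\end{equation}

\emph{Step 3.} We now let $x_d$ play the part of time. Let $v=\Lambda^{n_0}$, with
$n_0$ to be chosen, and write $t=x_d/v$ and $y=x_1$. Set
$$u(x)=U(t,y),\qquad b=-ve_d,\qquad
\nu(x,dh)=\big(c_\al|h|^{-d-\al}+k(t,y,h)\big)\,dh.$$
Then $\sL u(x)-Y(t,y)$ equals
\begin{equation}\label{err}
\int\big[U(t+h_d/v,y+h_1)-U(t,y+h_1)
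-1_{(|h|\le1)}v^{-1}h_d\,\partial_tU(t,y)\big]\,\nu(x,dh).
\end{equation}
By the differential equations for $\xi$ and $A$, each derivative in $(t,y)$ of
$U$, $Y$, and $k$ is bounded by a power of $\Lambda$. Also
$\int(1\wedge|h|/v)|h|^{-d-\al}\,dh=cv^{-\al}$. Thus \eqref{err} and its
$x$-derivatives up to order $m+1$ are bounded by $v^{-\al}$ times a power of
$\Lambda$ that does not depend on $n_0$. Fix $n_0$, depending only on $d$, $\al$,
and $\beta$, so large that they are all bounded by 1. We also require that
every $x$-derivative of $Y$ or $k$ of order at most $m+1$ that involves $x_d$ be
bounded by 1.

By \eqref{kbound}, $\sL$ is then in class (G) with $\gamma=\al+1$, and in class
(D) with $\gamma=\al+3/2$ when $\al<1/2$. The constants $\lambda$ and $M$ do not
depend on $\Lambda$. By \eqref{amp} and \eqref{Ybound},
$N_j(\sL u)\le cA_*\Lambda^{\al+2j}$ for $1\le j\le m+1$. Since $\beta>1$,
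\eqref{convex} gives
\begin{equation}\label{upper}
\li{u}+\cn{\sL u}{\beta}\le cA_*\Lambda^{\al+2\beta}.
\end{equation}
On the other hand, let $h=\pi\Lambda^{-2}e_1$ and fix an integer $j>s$. For large
$\Lambda$ we have $|E_h^ju(vt_*e_d)|=2^jA_*$, and hence
\begin{equation}\label{lower}
\cn{u}{s}\ge cA_*\Lambda^{2\al+2\beta}.
\end{equation}
Now let $\Lambda\to\infty$.
\end{proof}

When $\beta>3/2$, the drift can be removed by scaling, at the price of increasing
$\gamma$.

\begin{proposition}\label{Pex3}
Let $d\ge2$ and $3/2<\beta\le2-\al$. For all $\gamma<\al+\beta$ close enough to
$\al+\beta$, \eqref{mainest} fails in class {\rm(D)} with $b=0$.
\end{proposition}

\begin{proof}
Keep the notation of the last proof, and regard $k$ as a function of $(x,h)$. Let
$\delta=v^{-1/(1-\al)}$ and
$$\widetilde u(x)=\delta^su(x/\delta),\qquad
\widetilde k(x,h)=\delta^{-d-\al}k(x/\delta,h/\delta).$$
Let $\widetilde\sL$ have drift $-e_d$ and kernel $c_\al|h|^{-d-\al}+\widetilde k$.
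Then $\widetilde\sL\widetilde u(x)=\delta^\beta(\sL u)(x/\delta)$, so
\eqref{upper} and \eqref{lower} hold for $\widetilde\sL$ and $\widetilde u$. The
kernel $\widetilde k$ vanishes for $|h|>8\delta/\Lambda$. Hence for
$\gamma\ge\al+3/2$,
$$|\widetilde k(\cdot,h)|_\beta\le c\delta^{3/2-\beta}|h|^{-d-\al-3/2}
\le c\delta^{\gamma-\al-\beta}\Lambda^{-(\gamma-\al-3/2)}|h|^{-d-\gamma}.$$
This is at most $c|h|^{-d-\gamma}$ as soon as
$$\frac{n_0}{1-\al}(\al+\beta-\gamma)\le\gamma-\al-\frac32,$$
which is true for $\gamma$ near $\al+\beta$.

Finally, fix a bounded function $k_0(h)\ge0$, supported in the unit ball, with
$\int hk_0(h)\,dh=e_d$. Add $k_0$ to the kernel and delete the drift. This changes
$\widetilde\sL\widetilde u$ by $\int E_h\widetilde u\,k_0(h)\,dh$, whose $C^\beta$
norm is at most $c\cn{\widetilde u}{\beta}$. By \eqref{interp} this is
$o(\cn{\widetilde u}{s})$ as $\Lambda\to\infty$.
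\end{proof}

\begin{proposition}\label{Pex4}
If $d\ge2$ and $\gamma>\al+1$, then \eqref{mainest} fails in class {\rm(G)} with $b=0$.
\end{proposition}

\begin{proof}
For small $r$ let
$$\sL=-\sum_{j=1}^d|D_j|^\al
+r^{-\gamma}\big[(1-q(x_2))F_{re_1}+(1+q(x_2))F_{-re_1}\big].$$
These operators satisfy Assumption \ref{A1} uniformly in $r$. Define $\Lambda$ by
$\Lambda^{1+\al}=4\pi r^{-\gamma}$, so that $\Lambda r\to\infty$ as $r\to0$. For
large $T$ consider the Schwartz function
$$V(y)=\int_0^\infty e^{iy\xi}\zeta(T\xi-1)\,e^{-\xi^{1+\al}/(1+\al)}\,d\xi.$$
Integration by parts gives
$$Z_0(y):=iyV(y)-|D|^\al V(y)
=-\int_0^\infty e^{iy\xi}\,T\zeta'(T\xi-1)\,e^{-\xi^{1+\al}/(1+\al)}\,d\xi,$$
so $|Z_0^{(j)}|\le(2/T)^j$ for $j\ge0$.

Let $u(x)=e^{2\pi ix_1/r}V(\Lambda x_2)$. Since $F_{\pm re_1}u=\mp2\pi iu$, we have
$\sL u(x)=\Lambda^\al e^{2\pi ix_1/r}Z(\Lambda x_2)$, where
$$Z(y)=i\Lambda q(y/\Lambda)V(y)-|D|^\al V(y)-\Big(\frac{2\pi}{\Lambda r}\Big)^\al V(y).$$
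For fixed $T$, each derivative of $Z$ converges uniformly to that of $Z_0$ as
$r\to0$. Using $1/r=o(\Lambda)$ and \eqref{convex} with $i=0$, we get
$$\limsup_{r\to0}\Lambda^{-s}\big(\li{u}+\cn{\sL u}{\beta}\big)\le cT^{-\beta}.$$
As $T\to\infty$, $V$ converges uniformly to a bounded non-constant function. Such
a function has a non-zero difference of some order $j>s$. Hence
$\cn{u}{s}\ge c\Lambda^s$, with $c$ independent of $r$ and of large $T$. Take $T$
large and then $r$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $\gamma-\al\ge\beta$, use Proposition \ref{Pex1}; this also proves (a). If
$\kappa\le\gamma-\al<\beta$, then the class is (G) or (D), $\al<2-\kappa$, and
$\beta>1$, so Proposition \ref{Pex2} applies. Parts (b) and (c) are Propositions
\ref{Pex4} and \ref{Pex3}.
\end{proof}

\section{Further results and remarks}\label{S:further}

\subsection{Operators with no upper bound}

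Theorem \ref{Tgen} and \eqref{H1} give the following.

\begin{theorem}\label{Tweak}
Let $\al\in(0,2]$ and $\beta>0$, and let $\sL$ be as in Section \ref{S:energy}.
Suppose $(H_\theta)$ holds for $\theta=\beta$ and for every integer
$\theta\in[1,\beta)$. Then \eqref{mainest} holds, with a constant depending only on
$d,\al,\beta,\eps,\lambda$, and $M$.
\end{theorem}

Only the variation of $L_x$ with $x$ is bounded here, and not its size. Estimates
with this feature were found for differential operators with coefficients
depending on time by Krylov and Priola \cite{KP}. Like the Kantorovich type
condition of \cite{FR}, $(H_\theta)$ tests the measures only against regular
functions, so it does not require continuity in total variation.

\subsection{Additional terms}\label{SSadd}

Theorem \ref{main} remains true, with the same constant, if we add to $\sL$ the
generator of any L\'evy process. This only increases $\sE_x$ and changes $\Phi_g$
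by a constant.

If $\al+\beta>1$, we may also add a drift $b_1(x)\cdot\grad$ with
$|b_1|_\beta\le M$. For small $\eps$ this term satisfies $(H_\theta)$ for
$\theta=\beta$ and $\theta=1,\dots,m$. By \eqref{H1}, the hypotheses of Theorem
\ref{Tgen} are therefore preserved. A zero order term with a $C^\beta$ coefficient
can be moved to the right hand side and absorbed by \eqref{interp}.

\subsection{Existence and uniqueness}

When $\gamma>\al$, the operator $\sL$ need not map $C^{\al+\beta}$ into $C^\beta$.
Nevertheless the a priori estimate leads to solutions.

\begin{theorem}\label{Texist}
Under the hypotheses of Theorem \ref{main}, for each $f\in C^\beta$ there is exactly
one $u\in C^{\al+\beta}$ with $u-\sL u=f$. It satisfies
$\cn{u}{\al+\beta}\le c\cn{f}{\beta}$.
\end{theorem}

\begin{proof}
Write $\sL=b\cdot\grad+\sJ$, and let $\gamma'$ be slightly larger than $\gamma$.
As a function of $x$, the integrand defining $\sJ u$ has norm $|\cdot|_\beta$ at
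most $c(|h|^{\gamma'}\wedge1)\cn{u}{2+\beta}$. The product rule on each dyadic
shell then shows that $\sL$ is bounded from $C^{2+\beta}$ to $C^\beta$.

Fix $\delta>0$ and let $\sL_t=\delta\Delta+t\sL$ for $0\le t\le1$. By \eqref{Phi},
Theorem \ref{Tweak} applies to $\sL_t$ with 2 in place of $\al$, uniformly in $t$.
Lemma \ref{Lmax}, applied to $\pm u$, gives $\li{u}\le\li{u-\sL_tu}$. Together with
\eqref{interp}, these yield $\cn{u}{2+\beta}\le c(\delta)\cn{u-\sL_tu}{\beta}$. By
the method of continuity there is $u_\delta\in C^{2+\beta}$ with
$u_\delta-\delta\Delta u_\delta-\sL u_\delta=f$, and $\li{u_\delta}\le\li{f}$.

By Section \ref{SSadd} and \eqref{interp}, $\cn{u_\delta}{s}\le c\cn{f}{\beta}$ with
$c$ independent of $\delta$. Along some sequence $\delta\to0$, the functions
$u_\delta$ converge locally in $C^{\gamma'}$ to a function $u$ obeying the same
bound. By dominated convergence $\sJ u_\delta\to\sJ u$ boundedly and pointwise, so
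$u-\sL u=f$.

For uniqueness, suppose $u\in C^s$ and $u=\sL u$, and let $u_n$ be mollifications
of $u$. Then $\sJ u_n\to\sJ u$ uniformly. So $b\cdot\grad u=u-\sJ u$ is bounded and
uniformly continuous, and therefore $b\cdot\grad u_n\to b\cdot\grad u$ uniformly.
By Lemma \ref{Lmax}, $\li{u_n}\le\li{u_n-\sL u_n}\to0$.
\end{proof}

\subsection{Future research}

\begin{enumerate}
\item \emph{Operators without drift.} Theorems \ref{main} and \ref{sharp} decide
exactly when \eqref{mainest} holds uniformly in $b$, for $d\ge2$. If one insists
on $b=0$, two cases are not settled. One is class (G) with $\gamma-\al=1<\beta$.
The other is the part of the range $3/2\le\gamma-\al<\beta$ in class (D) that
Proposition \ref{Pex3} does not reach.
\item \emph{One dimension.} Theorem \ref{main} and Proposition \ref{Pex1} hold for
$d=1$, but the other examples use a second variable. Is the condition
$\gamma<\al+\beta$ always sufficient when $d=1$?
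\item \emph{Bounded domains.} All our estimates are global. What are the
corresponding interior and boundary estimates when $\gamma>\al$?
\end{enumerate}

\end{document}
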